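\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}

\newcommand{\Jp}{J/\psi}
\newcommand{\GeV}{\mbox{\,GeV}}
\newcommand{\mb}{\mbox{\,mb}}
\newcommand{\seff}{\sigma_{\rm eff}}
\newcommand{\Cl}{{\cal C}}
\newcommand{\Tr}{{\cal T}}
\newcommand{\result}[1]{\medskip\noindent{\bf Result #1.}\ }
\newcommand{\derivation}{\medskip\noindent{\it Proof.}\ }

\begin{document}

\begin{center}
{\Large\bf A model-independent test of parton momentum\\[4pt]
correlations in double $J/\psi$ production}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We derive a test of parton momentum correlations in double parton scattering
that needs neither the parton distributions nor the effective cross section.
For independent partons, $\Jp$ pairs in opposite hemispheres never outnumber
pairs in the same hemisphere, whatever the transverse shape of the proton and
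its fluctuations. A phase space factor $(1-x-x')^n$ in the double gluon
distribution reverses this inequality, by an amount that is bounded from below
in closed form. Under explicit conditions on the input, we prove that the
reversal survives homogeneous leading order gluon evolution. The bounds are
evaluated for the NICA collider.
\end{abstract}

\section{Motivation}

Double parton scattering (DPS) gives access to the joint distribution of two
partons in a proton. For two $\Jp$ mesons the customary estimate of its rate is
the ``pocket formula''~\cite{dEnterria}
\begin{equation}\label{eq:pocket}
\sigma_{\rm DPS}=\frac{\sigma(\Jp)^2}{2\seff},\qquad
\frac1\seff=\int d^2b\,T^2({\bf b}),
\end{equation}
where $T$ is the distribution of the transverse distance between the partons.
This formula ignores that the two partons share the momentum of one proton.
Double parton distribution functions (dPDFs) such as the GS09
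set~\cite{GS09} take this into account.

Koshkarev and Groote~\cite{KG} proposed to look for the effect with the Spin
Physics Detector at NICA~\cite{SPD}, where $\sqrt s\le27\GeV$ and the momentum
fractions are large. In their simulation GS09 raises the apparent $\seff$ from
$4.6\mb$ to $12.4\mb$. It also changes a ratio of event numbers in two bins of
the polar angle difference from about $2/5$ to about $1/3$.

Both signals are measured against a model. The transverse distribution of
partons may depend on $x$, and it may fluctuate from event to
event~\cite{FSTW,Lovato}. This changes $\seff$ and the shape of the spectra even
if the partons are independent. Calucci and Treleani~\cite{CT} stressed that
the DPS cross section in $pp$ collisions does not separate longitudinal from
transverse correlations, and proposed to add deuteron data.

A more promising observable is the asymmetry between opposite and equal
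hemispheres, introduced for same-sign $W$ pairs by Gaunt, Kom, Kulesza and
Stirling~\cite{GKKS}. It vanishes for the pocket formula, and it has been
computed numerically in several models with
correlations~\cite{GKKS,Cabouat,Cotogno}. We are not aware of a general result
on its sign or its size.

In this paper we show that the \emph{sign} of this asymmetry separates
momentum conservation from geometry, with $pp$ data alone. The asymmetry is
never positive for independent partons (Sec.~\ref{sec:indep}). It is positive,
with an explicit lower bound, for a class of dPDFs that contains the GS09 gluon
input (Sec.~\ref{sec:corr}). In Sec.~\ref{sec:evol} we prove a bound on the
rate at which gluon evolution can weaken the correlation. The first step is
modelled on the Cauchy--Schwarz test for classical light in quantum
optics~\cite{Clauser}, and the second uses the notion of a reverse regular
kernel~\cite{Karlin}.

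\section{Phenomenological basis}

We start from the factorised DPS cross section~\cite{DOS,DGS},
\begin{equation}\label{eq:dps}
\frac{d\sigma}{dp_1dp_2}=\frac12\sum\int dx_1\ldots dx_4\,d^2b\;
F_{ac}(x_1,x_3,{\bf b})\,F_{a'c'}(x_2,x_4,{\bf b})\,
\frac{d\hat\sigma_{aa'}(x_1,x_2)}{dp_1}\,
\frac{d\hat\sigma_{cc'}(x_3,x_4)}{dp_2}.
\end{equation}
As in Ref.~\cite{KG}, $x_1,x_3$ belong to one proton and $x_2,x_4$ to the
other. The sum runs over the flavours and polarisations $a,a',c,c'$, and the
$p_i$ are the $\Jp$ momenta. Feed-down from $\chi_c$ and $\psi'$ is included in
$\hat\sigma$. The ansatz of Ref.~\cite{KG} is the special case
$F=D(x,x')T({\bf b})$. At fixed ${\bf b}$ the distribution $F$ obeys the
homogeneous DGLAP equation in each of its two arguments~\cite{DGS}.

For a bounded real weight $w$ that depends on one $\Jp$ we define
\begin{equation}\label{eq:M}
M[w]=\int d\sigma\;w(p_1)\,w(p_2).
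\end{equation}
Let $y$ be the rapidity in the $pp$ centre-of-mass frame. Select a sample by
applying the same cuts to each $\Jp$ separately, and let $N_{\rm same}$ and
$N_{\rm opp}$ be the expected numbers of pairs with $y_1y_2>0$ and $y_1y_2<0$.
The asymmetry is
\begin{equation}\label{eq:A}
A=\frac{N_{\rm opp}-N_{\rm same}}{N_{\rm opp}+N_{\rm same}}
=-\frac{M[w]}{M[|w|]},
\end{equation}
where $w={\rm sgn}\,y$ inside the cuts and $w=0$ outside.

\section{$\Jp$-pair production from DPS with independent partons}
\label{sec:indep}

As the null hypothesis we take a model far more general than
Eq.~(\ref{eq:pocket}). The proton is found in a configuration $\omega$ with
probability $P(d\omega)$. In each configuration the partons are independent,
with densities $f_a(x,{\bf r};\omega)$ in momentum fraction and transverse
position. Then
\begin{equation}\label{eq:indep}
F_{ac}(x,x',{\bf b})=\int P(d\omega)\int d^2r\;
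f_a(x,{\bf r}+{\bf b};\omega)\,f_c(x',{\bf r};\omega).
\end{equation}
Nothing is assumed about $P$ or $f_a$. The ansatz covers $x$-dependent and
flavour-dependent radii, hot spots, and fluctuations of the size, density or
polarisation. Its form is preserved by homogeneous evolution at any order,
including flavour mixing, because each factor $f$ evolves separately.

\result{1} {\it If both protons are described by Eq.~(\ref{eq:indep}), then
$M[w]\ge0$ for every $w$. In particular
\begin{equation}\label{eq:null}
A\le0
\end{equation}
for any cuts and any single-$\Jp$ efficiency. For any two disjoint bins, the
expected numbers of pairs obey $N_{12}^2\le4N_{11}N_{22}$, where $N_{12}$ counts
the pairs with one $\Jp$ in each bin.}

\derivation For a collision at impact parameter ${\bf B}$ put
\begin{equation}
\ell_w({\bf B},\omega,\omega')=\sum_{aa'}\int dx_1dx_2\,d^2r\;
f_a(x_1,{\bf r};\omega)\,f_{a'}(x_2,{\bf r}-{\bf B};\omega')
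\int d\hat\sigma_{aa'}(x_1,x_2)\,w(p).
\end{equation}
Write $\ell_w^2$ as an integral over two positions ${\bf r}$ and ${\bf r}'$,
and set ${\bf b}={\bf r}-{\bf r}'$. After averaging over $\omega$ and
$\omega'$, the integral over ${\bf r}'$ and ${\bf B}$ yields the product of the
two distributions~(\ref{eq:indep}) that appears in Eq.~(\ref{eq:dps}).
Therefore
\begin{equation}\label{eq:square}
M[w]=\frac12\int P(d\omega)\,P(d\omega')\int d^2B\;\ell_w^2\;\ge\;0 .
\end{equation}
An efficiency can be absorbed into $w$. If $w$ takes arbitrary values $w_1,w_2$
in two bins and vanishes elsewhere, Eq.~(\ref{eq:square}) says that
$N_{11}w_1^2+N_{12}w_1w_2+N_{22}w_2^2\ge0$. This gives the last statement.
\hfill$\Box$\medskip

The bound is attained. Suppose there is one configuration and the densities
are rotationally symmetric. Exchanging the protons then shows that $\ell_w=0$
for every $w$ that is odd in $y$, so that $A=0$ for symmetric cuts. For
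example, Gaussian gluon profiles with variance $\Sigma(x)$ per direction
replace $\seff$ by
\begin{equation}
2\pi\big[\Sigma(x_1)+\Sigma(x_2)+\Sigma(x_3)+\Sigma(x_4)\big].
\end{equation}
A suitable $\Sigma(x)$ thus produces any apparent $\seff$, and it reweights the
rapidity and angular spectra, while $A$ stays zero. Fluctuations can only make
$A$ negative.

A correlation between the gluon helicities of either sign is also harmless.
Since $\Jp$ production conserves parity, such a correlation adds a separate
term to Eq.~(\ref{eq:dps}), with $F_{\Delta g\Delta g}$ in both protons. If
$F_{\Delta g\Delta g}$ is plus or minus an expression of the
form~(\ref{eq:indep}), the sign cancels between the protons and the term is
again a square. This is an advantage over $W$ pairs, where parity violation
produces terms linear in the spin correlation, and these can give
$A>0$~\cite{Cotogno}.

\section{Effects of momentum correlations in the double PDF}
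\label{sec:corr}

We now restrict Eq.~(\ref{eq:dps}) to the fusion of unpolarised gluons, as in
Ref.~\cite{KG}, at a common scale $Q$. For $x_1>x_2$ and $x_3>x_4$ with
$x_1+x_3<1$ define
\begin{equation}\label{eq:chi}
\chi=\frac{(1-x_1-x_3)(1-x_2-x_4)}{(1-x_1-x_4)(1-x_2-x_3)}
=1-\frac{(x_1-x_2)(x_3-x_4)}{(1-x_1-x_4)(1-x_2-x_3)},
\end{equation}
so that $0<\chi<1$. For $x_1+x_3\ge1$ we set $\chi^n=0$ for all $n\ge0$. We
say that a symmetric function $F\ge0$, which vanishes for $x+x'\ge1$, belongs
to the class $\Cl_n$ if
\begin{equation}\label{eq:class}
F(x_1,x_3)\,F(x_2,x_4)\le\chi^n\,F(x_1,x_4)\,F(x_2,x_3)
\qquad(x_1>x_2,\ x_3>x_4).
\end{equation}
The class $\Cl_0$ consists of reverse regular kernels of order
two~\cite{Karlin}. For these, a harder first gluon makes the second one softer.
The index $n$ measures the strength of this effect.

Equality holds in Eq.~(\ref{eq:class}) for
\begin{equation}\label{eq:models}
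F(x,x')=G(x)\,G(x')\,(1-x-x')^n\,\theta(1-x-x')
\end{equation}
with an arbitrary function $G\ge0$. The product of two single PDFs with a step
function has $n=0$, and the GS09 gluon input has $n=2$~\cite{GS09}. In a theory
of gluons, the momentum sum rule is satisfied exactly by the pair~\cite{GLSSS}
\begin{equation}\label{eq:dirichlet}
xg(x)\propto x^{-\lambda}(1-x)^{n-\lambda},\qquad
D(x,x')\propto(xx')^{-1-\lambda}(1-x-x')^n ,
\end{equation}
which is also of the form~(\ref{eq:models}).

The cross section depends on $F$ through
$W(x_1,x_3;x_2,x_4)=\int d^2b\,F(x_1,x_3,{\bf b})F(x_2,x_4,{\bf b})$. If
$F\in\Cl_n$ at each ${\bf b}$, then
\begin{equation}\label{eq:W}
W(x_1,x_3;x_2,x_4)\le\chi^n\,W(x_1,x_4;x_2,x_3)\qquad(x_1>x_2,\ x_3>x_4).
\end{equation}
The same is true if $F$ is a function $D\in\Cl_n$ times the convolution of two
rotationally symmetric profiles $\rho(x,{\bf r}),\rho(x',{\bf r})\ge0$. In that
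case $W$ equals $D(x_1,x_3)D(x_2,x_4)$ times the fourfold convolution of the
profiles at the origin, which is non-negative and symmetric in all four
arguments.

We write $\tau=M_{\Jp}/\sqrt s$ and $x_F=2p_z/\sqrt s$.

\result{2} {\it Assume Eq.~(\ref{eq:W}).

{\rm(a)} Let the cross section for $gg\to\Jp+X$ be non-negative and otherwise
arbitrary. If $w(y,p_T)$ is odd and non-decreasing in $y$, then $M[w]\le0$. In
particular $A\ge0$ for every sample with $|x_{F1}|,|x_{F2}|\ge x_c$.

{\rm(b)} For $2\to1$ kinematics, with $S_c=\sqrt{x_c^2+4\tau^2}$ and
$x_c+S_c<1$, this sample has
\begin{equation}\label{eq:bound}
A\ge\frac{1-\chi_c^n}{1+\chi_c^n},\qquad
\chi_c=1-\frac{x_c^2}{(1-S_c)^2}.
\end{equation}}

\derivation (a) Put $C(x_1,x_2)=\int d\hat\sigma(x_1,x_2)\,w(p)$. The $\Jp$
rapidity is $y=\bar y+\hat y$, where $\bar y=\frac12\ln(x_1/x_2)$. The
distribution of $\hat y$ depends only on $x_1x_2s$, and it is even because the
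two initial partons are identical. Hence
\begin{equation}
C(x_1,x_2)=\frac12\int d\hat\sigma\,
\big[w(\hat y+\bar y,p_T)-w(\hat y-\bar y,p_T)\big].
\end{equation}
This function is antisymmetric, and it is non-negative for $x_1>x_2$. We fold
the integral~(\ref{eq:M}) onto the region $x_1>x_2$, $x_3>x_4$ and use
$W(x_1,x_3;x_2,x_4)=W(x_2,x_4;x_1,x_3)$. This gives
\begin{align}
M[w]&=\int_{x_1>x_2,\,x_3>x_4}\!\!\!d^4x\,
\big[W(x_1,x_3;x_2,x_4)-W(x_1,x_4;x_2,x_3)\big]\,C(x_1,x_2)\,C(x_3,x_4)
\nonumber\\
&\le-\int_{x_1>x_2,\,x_3>x_4}\!\!\!d^4x\,
(1-\chi^n)\,W(x_1,x_4;x_2,x_3)\,C(x_1,x_2)\,C(x_3,x_4)\le0 .
\label{eq:fold}
\end{align}
The weight ${\rm sgn}(y)\,\theta(|x_F|-x_c)$ is odd and non-decreasing in $y$,
so that $A\ge0$.

(b) Now $x_{1,2}=\tau e^{\pm y_1}$ and $x_{3,4}=\tau e^{\pm y_2}$, and
$d\sigma/dy_1dy_2$ is a constant times $W(x_1,x_3;x_2,x_4)$. The reflection
$y_2\to-y_2$ exchanges $x_3$ and $x_4$. For $y_1,y_2>0$, Eq.~(\ref{eq:W})
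therefore reads
\begin{equation}\label{eq:point}
d\sigma(y_1,y_2)\le\chi^n\,d\sigma(y_1,-y_2).
\end{equation}
We have $x_1-x_2=x_{F1}$ and $x_1+x_2=(x_{F1}^2+4\tau^2)^{1/2}\ge S_c$, and
likewise for the second $\Jp$. By the inequality of arithmetic and geometric
means, the denominator in Eq.~(\ref{eq:chi}) is at most $(1-S_c)^2$. Thus
$\chi\le\chi_c$ throughout the sample, and
$N_{\rm same}\le\chi_c^nN_{\rm opp}$. \hfill$\Box$\medskip

Equation~(\ref{eq:fold}) shows that the inequality in (a) is strict for $n>0$,
unless $W(x_1,x_4;x_2,x_3)C(x_1,x_2)C(x_3,x_4)$ vanishes almost everywhere. For
the models~(\ref{eq:models}), Eq.~(\ref{eq:point}) is an equality. The gluon
density, the charmonium matrix elements and $\seff$ have all dropped out.
Values of the bound~(\ref{eq:bound}) are given in Tab.~\ref{tab:A}.

\begin{table}[ht]
\caption{\label{tab:A}The lower bound~(\ref{eq:bound}) on $A$ at
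$\sqrt s=27\GeV$ ($\tau=0.1147$), rounded down. The value $n=2$ is that of the
GS09 input. The value $n=3.58$ is what Result~3 guarantees for the
input~(\ref{eq:dirichlet}) with $n=5$ and $\lambda\ge1/3$ after evolution by
$\kappa=1$. Independent partons give $A\le0$ in every row.}
\begin{center}\begin{tabular}{|c|c|c|c|c|}\hline
$x_c$&$\chi_c$&$n=2$&$n=3.58$&$n=5$\\\hline
0.1&0.9822&0.017&0.032&0.044\\
0.2&0.9173&0.086&0.153&0.212\\
0.3&0.7676&0.258&0.440&0.579\\
0.4&0.4490&0.664&0.892&0.964\\\hline
\end{tabular}\end{center}
\end{table}

The same comparison also measures the correlation. Take $2\to1$ kinematics and
$F=D(x,x')T({\bf b})$ with any positive symmetric $D$. Then
\begin{equation}\label{eq:cross}
\frac{d\sigma(y,y)}{d\sigma(y,-y)}=\frac{D(x,x)\,D(x',x')}{D(x,x')^2},
\qquad x=\tau e^{y},\quad x'=\tau e^{-y}.
\end{equation}
A scan in $y$ and $\sqrt s$ thus determines $D$ up to a factor $G(x)G(x')$. On
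any interval of momentum fractions that the scan covers, the
ratio~(\ref{eq:cross}) equals one identically if and only if $D$ factorises.

\section{Effects of the evolution of the double PDF}
\label{sec:evol}

Result~2 refers to the dPDF at the hard scale, while models are specified at a
lower scale $Q_0$. Evolution is known to preserve the positivity bounds on
dPDFs~\cite{DK}, and its effect on correlations has been studied
numerically~\cite{GS09,GLSSS,DKK}. The condition~(\ref{eq:class}) is not linear
in $F$, and a sum of two members of $\Cl_0$ need not lie in $\Cl_0$. Its
stability therefore requires a separate argument.

We consider homogeneous leading order evolution with the kernel $P_{gg}$, at
fixed ${\bf b}$. Its real part is $2C_A(1-z+z^2)^2/[z(1-z)]$, and the evolution
length is
\begin{equation}
\kappa=\frac{C_A}{\pi}\int_{Q_0^2}^{Q^2}\frac{dq^2}{q^2}\,\alpha_s(q^2)
=\frac{4C_A}{\beta_0}\ln\frac{\alpha_s(Q_0^2)}{\alpha_s(Q^2)},\qquad
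\beta_0=11-\frac23n_f .
\end{equation}
Fix $0<x_0<1/2$ and let $\Tr$ be the triangle $x,x'\ge x_0$, $x+x'\le1$. The
choice $x_0=\tau^2$ covers the whole phase space. We write $d=1-x-x'$, and
$\partial,\partial'$ for the derivatives with respect to $x,x'$. The input is
taken to be
\begin{equation}\label{eq:input}
F_0=d^{\,n}H\ \mbox{ on }\Tr,\qquad n>0,\qquad\partial\partial'\ln H\le0,
\end{equation}
with $F_0=0$ for $d<0$. The function $H$ is symmetric, positive and twice
continuously differentiable on $\Tr$. The following statements refer to
momentum fractions $x,x'\ge x_0$.

\result{3} {\it Let $F_\kappa$ be the evolved distribution, and let
$\Phi_0=(xx')^{1+\delta}F_0$.

{\rm(a)} If $\Phi_0$ is non-increasing in each variable for $\delta=1/14$, then
$F_\kappa\in\Cl_0$ for all $\kappa\ge0$.

{\rm(b)} If this holds for $\delta=1/3$, then $F_\kappa\in\Cl_{n(\kappa)}$ with
\begin{equation}\label{eq:nk}
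n(\kappa)=n\,\exp\Big(-\frac{2\kappa}{\nu+1}\Big)
\end{equation}
and $\nu=0$. If in addition $\Phi_0^{1/\nu}$ is convex in each variable on
$[x_0,\infty)$ for some $\nu\ge1$, then Eq.~(\ref{eq:nk}) holds with this
$\nu$.}

\derivation We regulate the kernel, establish a minimum principle, and estimate
the integral that occurs in it.

\medskip\noindent{\it Step 1: regularisation.}
Put $\Phi=(xx')^{1+\delta}F$ and $k(z)=z^\delta(1-z+z^2)^2$. Virtual terms only
multiply $\Phi$ by a constant, which cancels in Eq.~(\ref{eq:class}). For
$0<\epsilon<1$ consider $\partial_\kappa\Phi=(N+N')\Phi$, where
\begin{equation}\label{eq:N}
N\Phi(x,x')=\int_x^{1-x'}\!dX\,R(x,X)\,\Phi(X,x'),\qquad
R=\frac{k(x/X)}{E},\qquad E=X-(1-\epsilon)x,
\end{equation}
and $N'$ acts in the same way on $x'$. This is a Mellin convolution with a
finite positive measure. Up to normalisation the solution is
\begin{equation}\label{eq:green}
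\Phi_\kappa(x,x')=\int\Gamma(dz)\,\Gamma(dz')\,\Phi_0(x/z,x'/z'),
\end{equation}
where $\Gamma$ is the probability measure on $[0,1]$ with the moments
\begin{equation}
\int z^j\,\Gamma(dz)=\exp\bigg[\kappa\int_0^1\frac{dz}{z}\,
\frac{k(z)\,(z^j-1)}{1-(1-\epsilon)z}\bigg].
\end{equation}
For $\epsilon\to0$ these moments tend to those of the normalised DGLAP Green
function for $\Phi$. Since $\Phi_0$ is continuous, $\Phi_\kappa$ converges
pointwise to the DGLAP solution, up to a constant factor. The
inequality~(\ref{eq:class}) passes to this limit, so that it suffices to work at
small $\epsilon>0$.

By Eq.~(\ref{eq:green}), $\Phi_\kappa$ is non-increasing in each variable. It
also inherits the convexity assumption, because $\Phi_\kappa^{1/\nu}$ is the
$L^\nu(\Gamma\otimes\Gamma)$ norm of a family of non-negative convex functions.

The substitution $X=x+td$ gives
\begin{equation}
N(d^{\,n}H)=d^{\,n+1}\int_0^1dt\,(1-t)^n\,R(x,x+td)\,H(x+td,x').
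\end{equation}
As $E\ge\epsilon x_0$, the operators $N$ and $N'$ act boundedly on
$H\in C^2(\Tr)$, and they preserve positivity. Hence
$\Phi_\kappa=d^{\,n}H_\kappa$ with a positive $H_\kappa\in C^2(\Tr)$ that is
differentiable in $\kappa$. The function
\begin{equation}
L=-d^2\,\partial\partial'\ln\Phi_\kappa=n-d^2\,\partial\partial'\ln H_\kappa
\end{equation}
is continuous on $\Tr$. It equals $n$ on the edge $d=0$, and $L\ge n$ at
$\kappa=0$. If $L\ge m$ on $\Tr$, then
$\partial\partial'(\ln F_\kappa-m\ln d)\le0$. Integration over the rectangle
$[x_2,x_1]\times[x_4,x_3]$ then gives $F_\kappa\in\Cl_m$. It remains to bound
$L$ from below.

\medskip\noindent{\it Step 2: minimum principle.}
Suppose that, at some $\kappa$, $L$ takes its minimum $m>0$ over $\Tr$ at a
point $(x,x')$ with $d>0$. For $x\le X<1-x'$ define
\begin{equation}
v(X)=\frac{\Phi_\kappa(X,x')}{\Phi_\kappa(x,x')},\qquad h=-v'(x)\ge0,\qquad
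\psi(X)=-\partial'\ln\Phi_\kappa(X,x').
\end{equation}
The function $v$ decreases from $1$ to $0$. All integrals over $X$ below run
from $x$ to $1-x'$. We differentiate $N\Phi/\Phi=\int R\,v\,dX$ first with
respect to $x'$ and then with respect to $x$, and obtain
\begin{align}
-\partial'\,\frac{N\Phi}{\Phi}&=\int dX\,R\,v\,[\psi(X)-\psi(x)],\nonumber\\
-\partial\partial'\,\frac{N\Phi}{\Phi}
&=\int dX\,v\,\Big\{(\partial R+hR)\,[\psi(X)-\psi(x)]-R\,\psi'(x)\Big\}.
\label{eq:mixed}
\end{align}
There are no boundary terms, since $v$ vanishes at the upper limit and the
square bracket at the lower one. The product $v\psi$ is integrable because
$n>0$. Now
\begin{equation}
\psi'(X)=\frac{L(X,x')}{(1-X-x')^2}\ge\frac m{d^2},
\end{equation}
with equality at $X=x$. If $\partial R\ge0$, the contribution of $N$ to
$\partial_\kappa L$ is therefore at least $mJ$, where
\begin{equation}\label{eq:J}
J=\int dX\,v\,\big\{(X-x)(\partial R+hR)-R\big\}.
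\end{equation}
The contribution of $N'$ is bounded in the same way.

Assume that $\partial R\ge0$ and that $J\ge-\gamma$ at all points and scales,
for some $\gamma\ge0$. Then $\partial_\kappa L\ge-2\gamma m$ at such a minimum.
Compare $L$ with $m(\kappa)=(n-\eta)e^{-(2\gamma+\eta)\kappa}$ for $0<\eta<n$.
Initially $L>m(0)$. If $L$ ever reached $m(\kappa)$, there would be a first
such $\kappa$, by compactness of $\Tr$. The point of contact would have $d>0$,
since $m(\kappa)<n$. At this point
$\partial_\kappa L\le-(2\gamma+\eta)\,m(\kappa)$, which is a contradiction.
Letting $\eta\to0$ we conclude that
\begin{equation}\label{eq:L}
L\ge n\,e^{-2\gamma\kappa}.
\end{equation}

\medskip\noindent{\it Step 3: the case $\delta=1/14$.}
With $z=x/X$,
\begin{equation}\label{eq:dR}
\frac{x\,\partial R}{R}=\delta+\frac{2z(2z-1)}{1-z+z^2}
+\frac{(1-\epsilon)z}{1-(1-\epsilon)z}.
\end{equation}
This is positive for $z\ge1/2$. At $\epsilon=0$ it equals
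\begin{equation}
\frac1{14}-\frac{z\,(1-5z+3z^2)}{(1-z)(1-z+z^2)}
=\frac{(1-8z)^2+z^2(8-43z)}{14\,(1-z)(1-z+z^2)}.
\end{equation}
The left-hand form is positive for $1/4\le z\le1/2$, where $1-5z+3z^2<0$. The
right-hand form is positive for $0\le z\le1/6$, where $8-43z>0$. For
$1/6\le z\le1/4$ we have $(1-8z)^2\ge4z^2$ and $8-43z>-3$, so that it is
positive there as well. By uniform convergence on $[0,1/2]$, the
expression~(\ref{eq:dR}) is positive for all small $\epsilon$.

Thus $\partial R\ge0$, and $J\ge-\int R\,dX\ge-1/(\epsilon x_0)$.
Equation~(\ref{eq:L}) gives $L>0$ for every small $\epsilon$, which proves (a).

\medskip\noindent{\it Step 4: the case $\delta=1/3$.}
Here
\begin{equation}
\frac{z\,k'(z)}{k(z)}=\frac{1-7z+13z^2}{3\,(1-z+z^2)}>0,
\end{equation}
as the numerator has a negative discriminant. Hence $0\le k\le1$ and
$\partial R\ge0$. Put $c(X)=(X-x)/E$, so that $0\le c\le1$, $c(x)=0$ and
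$c'=\epsilon x/E^2$. Direct differentiation gives
\begin{equation}
(X-x)\,\partial R-R=\frac{c\,k'(z)}{X}-c'k-\frac{\epsilon\,c\,k}{E}
\ge-\frac{d(ck)}{dX}-\frac\epsilon E ,
\end{equation}
where we used $k'(z)/X\ge z\,k'(z)/X=-dk/dX$. We insert this into
Eq.~(\ref{eq:J}), note that $(X-x)R=ck$, and integrate by parts. The boundary
terms vanish, and
\begin{equation}\label{eq:Jfinal}
J\ge\int dX\,c\,k\,(hv+v')-\epsilon\ln\frac1{\epsilon x_0}.
\end{equation}
Since $hv\ge0$, $v'\le0$ and $0\le ck\le1$, the integral is at least
$\int v'\,dX=-1$.

If $u=v^{1/\nu}$ is convex, then $u'(X)\ge u'(x)=-h/\nu$, and therefore
\begin{equation}
hv+v'\ge\nu\,u^{\nu-1}(1-u)\,u' .
\end{equation}
The right-hand side is non-positive. The integral in Eq.~(\ref{eq:Jfinal}) is
then at least
\begin{equation}
-\nu\int_0^1du\,u^{\nu-1}(1-u)=-\frac1{\nu+1}.
\end{equation}
In both cases Eq.~(\ref{eq:L}) holds with
$\gamma=1/(\nu+1)+\epsilon\ln[1/(\epsilon x_0)]$. The limit $\epsilon\to0$
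proves (b). \hfill$\Box$\medskip

As an application, take the sum rule solution~(\ref{eq:dirichlet}) with
$\lambda\ge1/3$ and $n\ge1$. For $\delta=1/3$,
\begin{equation}
\Phi_0^{1/n}\propto(xx')^{-(\lambda-1/3)/n}\,\max(1-x-x',0).
\end{equation}
In each variable this is a product of two non-negative, non-increasing convex
functions, and hence convex. Result~3(b) applies with $\nu=n$ and any $x_0$.
For $n_f=3$, the length $\kappa=1$ corresponds to a decrease of $\alpha_s$ by a
factor $2.1$. This is about the change of the leading order coupling of
Ref.~\cite{MSTW} between $1\GeV$ and the $\Jp$ mass. An input with $n=5$ then
keeps at least $n(1)=5e^{-1/3}>3.58$. Combined with Result~2(b), this gives
\begin{equation}
A\ge0.44\qquad\mbox{for}\quad|x_{F1}|,|x_{F2}|\ge0.3,\quad\sqrt s=27\GeV,
\end{equation}
for any transverse profile $T({\bf b})$.

\section{Discussion and Summary}

We propose to count $\Jp$ pairs in equal and in opposite hemispheres. Within
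the factorisation formula~(\ref{eq:dps}), a positive asymmetry excludes every
model of the form~(\ref{eq:indep}) at once. A change of $\seff$ or of an angular
distribution, as considered in Ref.~\cite{KG}, does not do so. The usual
implementations of momentum conservation give a positive asymmetry, and
Eqs.~(\ref{eq:bound}) and~(\ref{eq:nk}) bound its size without a simulation.
Other collision energies are obtained by changing $\tau$.

The three results differ in scope. Result~1 holds for all partonic channels and
at any order of homogeneous evolution. Result~2 is for gluon fusion, and its
numerical form~(\ref{eq:bound}) uses $2\to1$ kinematics, which neglects the
recoil of the $\Jp$ and the mass differences in feed-down. Result~3 omits the
mixing with quarks and the perturbative splitting of one parton into the
observed two. It also needs a sufficiently steep input. The gluon distribution
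at $1\GeV$ that underlies GS09~\cite{MSTW} meets condition (a) with $x_0=0.11$,
but it is too flat at much smaller $x$. We have therefore not proved the sign
of $A$ for the complete evolved GS09 set.

There is, however, an exact statement that includes quarks. Let
\begin{equation}\label{eq:lin}
F_{ac}=\big[f_a(x)f_c(x')-\varphi_a(x)\varphi_c(x')\big]\,T({\bf b}).
\end{equation}
This form is preserved by homogeneous evolution at any order. Let
$\sigma_w[\varphi,f]$ be the $w$-weighted single-$\Jp$ cross section with
$\varphi$ in one beam and $f$ in the other. For odd $w$ it is antisymmetric in
its two arguments, and Eq.~(\ref{eq:dps}) gives
\begin{equation}
M[w]=-\frac{\sigma_w[\varphi,f]^2}{\seff}\le0 .
\end{equation}
The GS09 phase space factor for gluons and sea quarks equals $(1-\xi\xi')^2$
with $\xi=x/(1-x)$. The first two terms of its expansion are of the
form~(\ref{eq:lin}). Flavour mixing thus does not change the sign of the leading
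term, although we have no bound on the remainder.

Single parton scattering has to be suppressed or subtracted, as in any DPS
measurement. For unpolarised collinear partons, DPS is flat in the azimuthal
difference of the two mesons. The cut on this difference suggested in
Ref.~\cite{KG} then leaves $A$ unchanged. If a fraction $f_{\rm SPS}$ of the
selected pairs is background with an unknown asymmetry, the
bound~(\ref{eq:null}) becomes $A\le f_{\rm SPS}$.

Finally we estimate the statistics for a pure DPS sample. Under the null
hypothesis each selected pair lies in opposite hemispheres with probability at
most $1/2$, so that a one-sided binomial test applies. Three standard
deviations require about $9/A^2$ selected pairs. For $x_c=0.3$ and the three
columns of Tab.~\ref{tab:A}, these are about $135$, $47$ and $27$ pairs. Only a
small part of all pairs passes this cut, and it is more efficient to use the
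weight $w=x_F$ on the whole sample. With $q=|x_{F1}x_{F2}|$,
Eqs.~(\ref{eq:chi}) and~(\ref{eq:point}) imply $-\ln\chi\ge q/(1-2\tau)^2$ and
\begin{equation}
-\langle x_{F1}x_{F2}\rangle\ge
\Big\langle q\,\tanh\frac{n\,q}{2(1-2\tau)^2}\Big\rangle ,
\end{equation}
whereas independent partons give $\langle x_{F1}x_{F2}\rangle\ge0$. For a rough
estimate, assume a root mean square $x_F$ of $0.18$ and linearise the
hyperbolic tangent. Three standard deviations at $27\GeV$ then need about $500$
pairs in total for $n=5$, and about $3000$ for $n=2$. The yields estimated in
Ref.~\cite{KG} are of the order of $40$ to $120$ DPS pairs per year. At NICA
the test would therefore take at least several years of running, or a higher
luminosity.

\end{document}
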